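\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{Blow-up from the ground states of a NLS with a $\delta'$ interaction:
the sharp range of frequencies for large and for nearly critical powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the ground states of the Schr\"odinger equation on the line with a
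focusing nonlinearity $|\psi|^{2\mu}\psi$, $\mu>2$, and an attractive $\delta'$
interaction. They are odd up to a frequency $\om^*$, where the symmetry breaks.
Instability by blow-up was known at high frequency. We find its exact range in
two regimes.

\noindent
For all sufficiently large $\mu$, the ground states are unstable by blow-up if
and only if $\om\ge\om^*$, the bifurcation point included. For $\mu$ close to
$2$ and $\om\ne\om^*$, they are unstable by blow-up if and only if the
derivative of their mass with respect to $\om$ is nonpositive. In these cases the
ground state is a sharp threshold between global existence and blow-up.
Intermediate powers remain open.

\noindent
The main tool is a family of nonlinear virial identities, written in Lagrangian
mass coordinates, that take into account the flow of mass through the defect.
\end{abstract}

\section{Introduction}

This paper concerns the fate of the solutions that start near an unstable ground
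state of the equation
\begin{equation}\label{nls}
i\partial_t\psi=H_\gamma\psi-|\psi|^{2\mu}\psi,\qquad \mu>2,\quad\gamma>0 .
\end{equation}
The operator $H_\gamma$ acts as $-\partial_x^2$ away from the origin, with the
conditions $\psi'(0+)=\psi'(0-)$ and $\psi(0+)-\psi(0-)=-\gamma\psi'(0+)$. A
positive coefficient in front of the nonlinearity can be removed by scaling.

The ground states, namely the minimizers of the action on the Nehari manifold,
were found by Adami and Noja \cite{AN}. They exist for $\om>\om_0=4/\gamma^2$.
Up to $\om^*=\om_0(\mu+1)/\mu$ the ground state is odd, while for $\om>\om^*$
there are two asymmetric ones. By means of the theory of Grillakis, Shatah and
Strauss \cite{GSS}, it is proved in \cite{AN} that the ground states are orbitally
stable for $\om<\om^*$ and orbitally unstable for large $\om$. Just above $\om^*$
they are stable if $\mu<\mu^\star$ and unstable if $\mu>\mu^\star$, for a certain
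$\mu^\star\in(2,5/2)$. The bifurcation point and the intermediate frequencies are
not treated there.

Orbital instability only says that some solutions leave a neighbourhood of the
orbit. A standing wave is called \emph{strongly unstable} if arbitrarily small
perturbations of it blow up in finite time. For the free NLS this notion goes
back to Berestycki and Cazenave \cite{BC}, whose proof rests on the virial
identity \cite{G}. With an attractive defect, the virial method works under
the \emph{scaling condition} that the second derivative of the energy along
the dilations of the ground state be nonpositive. This was proved by Fukaya and
Ohta \cite{FO}, after \cite{OY,Oh}. Goloshchapova and Ohta \cite{GO} applied the
method to \eqref{nls} and obtained strong instability at sufficiently high
frequency. To our knowledge, theirs is the best result available for this
equation. The scaling condition is more restrictive than instability, and it is
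asked in \cite{FO}, for the $\delta$ interaction, whether the remaining unstable
states are strongly unstable.

We answer this question for the ground states of \eqref{nls} in two regimes
(Theorem \ref{main}). There exist $2<\mu_-<\mu_+<\infty$ with the following
properties.

\smallskip\noindent
a) If $\mu>\mu_+$, then \emph{all} ground states with $\om\ge\om^*$ are strongly
unstable. Hence every ground state is either orbitally stable or strongly unstable,
and the transition takes place at the symmetry breaking.

\smallskip\noindent
b) If $2<\mu<\mu_-$ and $\om\ne\om^*$, then a ground state is strongly unstable
exactly when the derivative of its mass with respect to $\om$ is nonpositive.
Here the transition takes place on the asymmetric branch.

\smallskip\noindent
In the unstable cases we also decide, among the data of finite variance with the
mass of the ground state and lower energy, which ones blow up. We expect that
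unstable ground states are strongly unstable for every $\mu>2$, but we do not
prove it for $\mu_-\le\mu\le\mu_+$. The numbers $\mu_\pm$ are not explicit.

The difficulty in a) is that the instability at $\om^*$ is caused by a
transfer of mass from one half-line to the other, and dilations do not produce such a
transfer. Moreover, the transfer can go in either direction. We therefore
replace the generator of dilations by a nonlinear Hamiltonian. To construct it
we use the mass as the space variable and the Stokes parameters of the pair
$(\psi(x),-\psi(-x))$ as unknowns. The kinetic energy then becomes a flat Dirichlet
integral, and the Poisson structure acts pointwise. Near the odd ground state our
Hamiltonian generates the radial flow used by Payne and Sattinger \cite{PS} for
wave equations. Far from it, it generates dilations. Mass coordinates are
classical in gas dynamics, and the cumulative mass has been used as a virial
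weight, for other purposes, in \cite{PV} and recently in \cite{Y}. For b) a
correction of finite rank is enough. It is modelled on the instability functional
of \cite{GSS} (see \cite{CP,Ma} for degenerate cases), but has to be
controlled far from the ground state too.

The plan is the following. Section 2 collects known facts. Section 3 gives a
blow-up criterion and recalls the scaling condition. Section 4 derives the
new virial identities. Sections 5 and 6 deal with large and with nearly critical
powers, and Section 7 states and proves the final result.

\subsection{Notation}

\noindent
- We fold the line by setting $u_1(x)=\psi(x)$, $u_2(x)=-\psi(-x)$ for $x>0$.
Odd functions correspond to $u_1=u_2$. We write $u=(u_1,u_2)$ and
$\tilde u=(u_2,u_1)$.

\noindent
- The energy space is $Q=H^1(\R^+;\mathbb C^2)$, and $\Sigma=\{u\in Q:\ xu\in L^2\}$.

\noindent
- $(\cdot,\cdot)$ is the product of $L^2$, antilinear in the first factor.
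Its real part, and the corresponding duality between $Q^*$ and $Q$, are denoted by
$\langle\cdot,\cdot\rangle$.

\noindent
- $u^\lambda(x)=\lambda^{1/2}u(\lambda x)$ and $\Lambda u=u/2+xu'$.

\noindent
- Statements of \cite{AN} are numbered as in its first arXiv version.

\section{Preliminaries}

\subsection{Functionals and well-posedness}

The domain $D(H_\gamma)$ consists of the functions $u\in H^2$ such that
$u_1'(0)=u_2'(0)=-\gamma^{-1}(u_1(0)+u_2(0))$. We put
\[
M=\|u\|_2^2,\quad K=\|u'\|_2^2,\quad B=\frac{|u_1(0)+u_2(0)|^2}{\gamma},\quad
N=\frac1{\mu+1}\sum_{i=1}^2\int_0^\infty|u_i|^{2\mu+2}dx .
\]
The energy, the action and the virial functional are
\[
E=\tfrac12(K-B-N),\qquad S_\om=E+\tfrac\om2M,\qquad P=K-\tfrac12B-\tfrac\mu2N .
\]
The Cauchy problem is locally well posed in $Q$, the quantities $M$ and $E$ are
conserved, and a solution with finite life span is unbounded in $Q$. Data in
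$D(H_\gamma)$ give \emph{strong solutions}, which belong to
$C(D(H_\gamma))\cap C^1(L^2)$ \cite[Section 3]{AN}. They remain strong during their
whole life span in $Q$, by Gronwall's lemma applied to $\|\partial_tu\|_2$. The flow
preserves $\Sigma$, and the variance $\cV(t)=\|xu(t)\|_2^2$ satisfies
\cite[Section 5]{GO}
\begin{equation}\label{virial}
\cV'=4\,{\rm Im}\,(u,xu'),\qquad \cV''=8P(u).
\end{equation}
By rescaling we may normalize either $\gamma$ or $\om$.

\subsection{The ground states}

By \cite[Theorem 5.3]{AN}, up to a phase and to the reflection $u\mapsto\tilde u$,
the ground state $\phi=\phi_\om$ has components
\[
\phi_i(x)=((\mu+1)\om)^{\frac1{2\mu}}\,{\rm sech}^{\frac1\mu}\big(\mu\sqrt\om\,(x+x_i)\big),
\qquad t_i=\tanh(\mu\sqrt\om\,x_i)\in(0,1).
\]
For $\om\le\om^*$ one has $t_1=t_2=2/(\gamma\sqrt\om)$. For $\om>\om^*$ one has
$t_1<t_2$, $t_1^{2\mu}(1-t_1^2)=t_2^{2\mu}(1-t_2^2)$ and
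$t_1^{-1}+t_2^{-1}=\gamma\sqrt\om$. This system is solved by setting $t_2=e^\theta t_1$:
\begin{equation}\label{param}
t_{1,2}^2=\frac{e^{\mp\theta}\sinh\mu\theta}{\sinh(\mu+1)\theta},\quad
1-t_{1,2}^2=\frac{e^{\pm\mu\theta}\sinh\theta}{\sinh(\mu+1)\theta},\quad
\frac\om{\om_0}=\cosh^2\frac\theta2\;\frac{\sinh(\mu+1)\theta}{\sinh\mu\theta}.
\end{equation}
The map $\theta^2\mapsto\om$ is an increasing diffeomorphism of $[0,\infty)$ onto
$[\om^*,\infty)$. The mass is
\begin{equation}\label{mass}
M(\phi)=\frac{((\mu+1)\om)^{1/\mu}}{2\sqrt\om}\sum_{i=1}^2(1-t_i^2)^{1/\mu}
\int_0^1\frac{dv}{\sqrt{1-(1-t_i^2)v^\mu}} .
\end{equation}
The function $d(\om)=S_\om(\phi)=\frac\mu2N(\phi)$ has derivative $M(\phi)/2$,
so $N(\phi_\om)$ is strictly increasing. Finally, $P(\phi)=0$.

\subsection{The data below the ground state}

The minimality of $\phi$ on the Nehari manifold is equivalent to the inequality
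$K-B+\om M\ge(\mu+1)N(\phi)^{\mu/(\mu+1)}N^{1/(\mu+1)}$ on $Q$. In particular,
\begin{equation}\label{barrier}
M(u)=M(\phi),\ \ N(u)\le N(\phi)\quad\Longrightarrow\quad
E(u)\ge E(\phi)-\tfrac\mu2\big(N(\phi)-N(u)\big).
\end{equation}
Therefore the set $\{M=M(\phi),\ E<E(\phi)\}$ is the union of the two invariant sets
\[
\cK^\pm=\{u\in Q:\ M(u)=M(\phi),\ E(u)<E(\phi),\ \pm(N(u)-N(\phi))>0\}.
\]
Since $B\le C\sqrt{MK}$, the set $\cK^-$ is bounded in $Q$, and solutions in it are global.

\begin{defi}
The ground state $\phi$ is \emph{strongly unstable} if every neighbourhood of
$\phi$ in $Q$ contains a datum whose solution blows up in finite positive time. It is
a \emph{blow-up threshold} if it is strongly unstable and all data in
$\cK^+\cap\Sigma$ blow up in finite positive time.
\end{defi}

\section{Blow-up criteria}

\begin{lemma}\label{criterion}
Let $\cA$ be a bounded functional on $\{M=M(\phi)\}$, and let $c>0$. Suppose that
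all strong solutions in $\cK^+\cap\Sigma$ satisfy
\begin{equation}\label{lyap}
\frac d{dt}\Big(\frac{\cV'}8+\cA(u)\Big)\le-c\min\{1,E(\phi)-E(u)\}.
\end{equation}
Then all data in $\cK^+\cap\Sigma$ blow up in finite time.
\end{lemma}

\begin{proof}
For strong solutions, two integrations give
\[
0\le\cV(t)\le\cV(0)+(\cV'(0)+16\sup|\cA|)\,t-4c\min\{1,E(\phi)-E(u)\}\,t^2 .
\]
So the life span is bounded by a function of the datum which is continuous on
$\cK^+\cap\Sigma$. A general datum is a limit in $\Sigma$ of data in $D(H_\gamma)$
with the same mass, and the life span is lower semicontinuous in $Q$.
\end{proof}

Let $h(\lambda)=E(\phi^\lambda)-E(\phi)$. Then $h'(1)=0$ and
\begin{equation}\label{hh}
h''(1)=\tfrac12\big(B(\phi)-\mu(\mu-2)N(\phi)\big),\qquad
h'''(\lambda)=-\tfrac12\mu(\mu-1)(\mu-2)\lambda^{\mu-3}N(\phi).
\end{equation}
The scaling condition is $h''(1)\le0$. The next result is essentially that of
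\cite{FO,GO}. We include a short proof.

\begin{prop}\label{scaling}
If $h''(1)\le0$, then $\phi$ is a blow-up threshold.
\end{prop}

\begin{proof}
By \eqref{hh}, $\phi^\lambda\in\cK^+$ for all $\lambda>1$. Write $u\in\cK^+$ as
$u=w^\lambda$, with $N(w)=N(\phi)$ and $\lambda>1$. By \eqref{barrier},
$(K-B)(w)\ge(K-B)(\phi)$. With $c_\lambda=2(\lambda-1)/(2\lambda-1)\in(0,1)$ this gives
\[
(2\lambda-1)\big(2E(u)-2E(\phi)-c_\lambda P(u)\big)\ge(\lambda-1)^2(K-B)(\phi)+f(\lambda)N(\phi),
\]
where $f(\lambda)=(\mu-2)\lambda^{\mu+1}-(\mu-1)\lambda^\mu+2\lambda-1$. We have
$f(1)=f'(1)=0$, $f''(1)=\mu(\mu-3)$ and $f'''>0$ on $[1,\infty)$. From $P(\phi)=0$ and
$h''(1)\le0$ we get $(K-B)(\phi)\ge\frac12\mu(3-\mu)N(\phi)$. So the right-hand side
is nonnegative, and $P(u)\le2(E(u)-E(\phi))$. Apply Lemma \ref{criterion} with $\cA=0$.
\end{proof}

\section{The dynamics in mass coordinates}

In this section and in the next one $\gamma=2$, so that $\om_0=1$ and $\om^*=1+1/\mu$.

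\subsection{The energy}

For $u\in Q$ of mass $M$ we set $\rho=|u_1|^2+|u_2|^2$,
$j={\rm Im}(\bar u_1u_1'+\bar u_2u_2')$ and
\[
m(x)=\int_x^\infty\rho,\qquad Z_1+iZ_2=2\bar u_1u_2,\qquad Z_3=|u_1|^2-|u_2|^2,
\qquad Z_4=2\int_x^\infty j .
\]
For $\zeta\in\R^4$ let $r(\zeta)=(\zeta_1^2+\zeta_2^2+\zeta_3^2)^{1/2}$. Then
$r(Z)=\rho$ and $|Z_x|^2=4\rho|u_x|^2$. Hence $Z$ is a function of $m$, it
belongs to $H^1(0,M)$ and vanishes at $m=0$. Changing variable, we find
\begin{equation}\label{e}
8E(u)=e(Z):=\int_0^M\big(|Z_m|^2-c_\mu F(Z)\big)\,dm-2\big(r(Z)+Z_1\big)\big|_{m=M},
\end{equation}
where $c_\mu=2^{2-\mu}/(\mu+1)$ and
\[
F(\zeta)=\frac{(r+\zeta_3)^{\mu+1}+(r-\zeta_3)^{\mu+1}}{2r}.
\]
The derivative of $e$ in the direction $Z$ is $de(Z)[Z]=8P(u)$.

Conversely, let $Z=(Z_1,0,Z_3,0)\in H^1(0,M)$, with $Z_1>0$ and with $\rho=r(Z)$
comparable to $m$. The formulas
\begin{equation}\label{inverse}
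x(m)=\int_m^M\frac{dm'}{\rho(m')},\qquad u_{1,2}=\sqrt{(\rho\pm Z_3)/2}
\end{equation}
define an element of $\Sigma$ with mass $M$ and profile $Z$. Thus the constraint on
the mass has disappeared.

\subsection{Nonlinear virial identities}

On the half-space $\{\zeta_1>0\}$ we use the coordinates $r$, $n=\zeta_3/r$,
$q=\zeta_4$ and $\varphi=\arg(\zeta_1+i\zeta_2)$. To a function $G(\zeta)$ we associate the field
\begin{equation}\label{XG}
X_G=r^2(G_q\partial_r-G_r\partial_q)+G_\varphi\partial_n-G_n\partial_\varphi .
\end{equation}
It is the Hamiltonian field of $G$ for the positions $(-1/r,n)$ and the momenta
$(q,\varphi)$. Notice that $X_{q/r}(\zeta)=\zeta$.

\begin{prop}\label{identity}
Let $G\in C_c^\infty(\{\zeta_1>0\})$, and let $\rho_0\in C^2[0,M]$ be comparable to
$m$. Along a strong solution of mass $M$, with $\zeta=Z/\rho_0$,
\[
\frac d{dt}\int_0^MG(\zeta)\,dm=\frac12\,de(Z)\big[\rho_0X_G(\zeta)\big].
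\]
\end{prop}

\begin{proof}
The conservation laws for the mass and for the momentum give $\rho_t=-2j_x$, $j|_{x=0}=0$ and
\[
\partial_tZ_4=4|u_x|^2-\rho_{xx}-\frac{2\mu}{\mu+1}\sum_i|u_i|^{2\mu+2}.
\]
So $D_t=\partial_t+2(j/\rho)\partial_x$ is the time derivative at fixed $m$. Where
$Z_1>0$ both components of $u$ are nonzero, and $Z$ is locally $H^2$ in $m$. Write
$n=\sin\vartheta$. Separating modulus and phase in the equation, we obtain almost
everywhere on this set
\begin{align*}
D_t(-1/\rho)&=(Z_4)_{mm},\\
D_tZ_4&=-\rho^2\rho_{mm}+\rho^3(\vartheta_m^2+\varphi_m^2\cos^2\vartheta)-\tfrac\mu2c_\mu\rho F(Z),\\
D_tn&=(\rho^2\varphi_m\cos^2\vartheta)_m,\\
D_t\varphi&=-(\rho^2\vartheta_m)_m/\cos\vartheta-\rho^2n\varphi_m^2-|u_1|^{2\mu}+|u_2|^{2\mu}.
\end{align*}
Since $|Z_m|^2=\rho_m^2+\rho^2(\vartheta_m^2+\varphi_m^2\cos^2\vartheta)+(Z_4)_m^2$, these
equations read
\[
D_t{\bf x}=-\tfrac12\,\delta e/\delta{\bf p},\qquad D_t{\bf p}=\tfrac12\,\delta e/\delta{\bf x},
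\qquad{\bf x}=(-1/\rho,n),\quad{\bf p}=(Z_4,\varphi).
\]
The scaling $Z\mapsto Z/\rho_0(m)$ is canonical at fixed $m$. Therefore
\[
D_tG(\zeta)=\tfrac12\big(-2Z_{mm}-c_\mu\nabla F(Z)\big)\cdot\rho_0X_G(\zeta).
\]

Let $\chi_\delta(m)$ be a cutoff which vanishes for $m\le\delta$ and equals $1$ for
$m\ge2\delta$. Then $\rho\chi_\delta G$ is a smooth, compactly supported function of
$(m,u,Z_4)$, and it vanishes for large $x$. By the chain rule and $j|_{x=0}=0$, the derivative of
$\int\rho\chi_\delta G\,dx$ is $\int\chi_\delta D_tG\,dm$. If $\rho|_{x=0}\ne0$, the conditions
in $D(H_\gamma)$ give $Z_m=\nabla(r(Z)+Z_1)$ at $m=M$, which is the natural boundary
condition for \eqref{e}. An integration by parts then yields
$\frac12de(Z)[\chi_\delta\rho_0X_G]$. Finally, $\rho_0X_G(\zeta)$ is $O(m)$ and its
derivative is $O(1+|Z_m|)$. So we can let $\delta\to0$ in the time-integrated identity.
\end{proof}

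\section{Large powers}

The goal of this section is the following result.

\begin{prop}\label{large}
If $\mu$ is sufficiently large, then $\phi_\om$ is a blow-up threshold for every $\om\ge\om^*$.
\end{prop}

We first dispose of the range $\mu\theta\ge3$. We have
\[
B(\phi)=\sqrt\om\,t_1\phi_1(0)(\phi_1(0)+\phi_2(0))\le2\sqrt\om\,\phi_1(0)^2 .
\]
From $\phi_1(x)\ge\phi_1(0)e^{-\sqrt\om x}$ we get
$N(\phi)\ge\sqrt\om\,\phi_1(0)^2(1-t_1^2)/(2\mu+2)$. So $h''(1)\le0$ whenever
$\mu(\mu-2)(1-t_1^2)\ge4(\mu+1)$. By \eqref{param}, $1-t_1^2\ge1-e^{-2\theta}\ge1-e^{-6/\mu}$,
and Proposition \ref{scaling} applies for large $\mu$.

From now on $\alpha:=\mu\theta\in[0,3]$. All estimates are uniform in $\alpha$ and in $\mu$
large.

\subsection{The reference state}

By \eqref{param} and \eqref{mass}, as $\mu\to\infty$,
\[
\mu(\om-1)\to\alpha\coth\alpha,\qquad
\mu\log M(\phi)\to\log\frac\alpha{\sinh\alpha}-\frac\alpha2\coth\alpha\qquad\text{in }C^2[0,3].
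\]
Here we used that the integrals in \eqref{mass} are $1+O(\mu^{-2})$, together with their
derivatives in $\alpha$. The second limit has negative derivative on $(0,3]$ and negative
second derivative at $0$, and $M(\phi)$ is even in $\alpha$. Hence
$M:=M(\phi)\le M(\phi_{\om^*})$ for large $\mu$. The mass of the odd ground states tends to $0$
at $\om_0$, so there is an odd ground state $\phi_\sigma$ of mass $M$, with
$1<\sigma\le\om^*$. For $\alpha=0$ we take $\sigma=\om^*$.

The profile of $\phi_\sigma$ is $\rho_0(m)e_1$, where $e_1=(1,0,0,0)$ and
\[
2\rho_0''=-\mu c_\mu\rho_0^{\mu-1},\quad 2\le\rho_0'\le2\sqrt\sigma,\quad
\rho_0'(M)=2,\quad c_\mu\rho_0(M)^\mu=4(\sigma-1).
\]
We use the variable $s=m/M\in(0,1]$, denote by a prime the derivative in $s$, and set
\[
R(s)=\frac{\rho_0(Ms)}{\rho_0(M)},\quad k=R'(1)=\frac{2M}{\rho_0(M)},\quad
y=\mu(\sigma-1)\in(0,1],\quad d\nu=k^2y\mu R^\mu ds .
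\]
Then $R''=-\frac12k^2yR^{\mu-1}$, $s\le R\le\sqrt\sigma s$ and $\sigma^{-1/2}\le k\le1$. In
particular $d\nu\le2\mu s^\mu ds$ and $\int s^{-1}d\nu\le2$.

For $u$ of mass $M$ we put
\[
\zeta=Z/\rho_0,\qquad z=\mu(\zeta-e_1),\qquad\|z\|^2=\int_0^1R^2|z'|^2ds+|z(1)|^2 .
\]
This norm is finite by Hardy's inequality, and Cauchy--Schwarz gives
\begin{equation}\label{point}
|z(s)|\le\|z\|\,s^{-1/2}.
\end{equation}
Let $c_*=8\mu^2M/\rho_0(M)^2$. Inserting $Z=\rho_0\zeta$ in \eqref{e} and integrating by
parts, we get
\begin{align}
\cE(\zeta)&:=c_*\big(E(u)-E(\phi_\sigma)\big)
=\int_0^1R^2|z'|^2ds+\int W(\zeta)\,d\nu+k\mu^2W_\partial(\zeta(1)),\label{cE}\\
\cN(\zeta)&:=\tfrac12c_*N(u)=\int F(\zeta)\,d\nu,\nonumber
\end{align}
where
\[
W=\tfrac\mu2(|\zeta|^2-1)-F+1,\qquad W_\partial=|\zeta-e_1|^2-r+\zeta_1 .
\]
One checks that $W_\partial\ge\frac12|\zeta-e_1|^2$ and, where $r\neq0$,
$|\nabla W_\partial|\le4|\zeta-e_1|$.

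We denote by $\zeta_*,z_*,\cE_*,\cN_*$ the quantities associated with $\phi$. We have
$\cN(e_1)\le\cN_*$, with strict inequality if $\alpha>0$. Inequality \eqref{barrier} becomes
\begin{equation}\label{barrier2}
\cN(\zeta)\le\cN_*\quad\Longrightarrow\quad\cE(\zeta)\ge\cE_*-\mu(\cN_*-\cN(\zeta)).
\end{equation}

\begin{lemma}\label{near}
There is an absolute constant $C$ such that $|z_*|+s|z_*'|\le C$ and $\cE_*\le C$.
\end{lemma}

\begin{proof}
By \eqref{param}, $\om$, $t_1$ and $t_2$ are $1+O(1/\mu)$. So the density of $\phi$ satisfies
$\rho_m=-\rho_x/\rho=2+O(1/\mu)$, as does $\rho_0$. Hence $r-1$ and $sr'$ are $O(1/\mu)$.
Next, $n=\tanh\log(\phi_1/\phi_2)$. The function $\log(\phi_1/\phi_2)$ has $x$-derivative
$O(1/\mu)$, and it increases from $\theta$ to
\[
\sqrt\om\,(x_2-x_1)=\theta+\frac1\mu\log\frac{1+t_2}{1+t_1}\le2\theta .
\]
Hence $n$ and $sn'$ are $O(1/\mu)$ too. The bound on $\cE_*$ follows from \eqref{cE}.
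\end{proof}

\subsection{The energy along rays}

We say that a profile is \emph{real} if its second and fourth components vanish. For large
$\mu$, a real profile with $|z|\le L$ and $\|z\|<\infty$ comes from an element of $\Sigma$ by
\eqref{inverse}. So \eqref{barrier2} applies to it.

\begin{lemma}\label{ray}
Fix $L>0$ and let $\mu$ be large. Let $z\not\equiv0$ be real, with $|z|\le L$ and
$\|z\|<\infty$. Then $\Pi(\tau)=\cE(e_1+\tau z/\mu)$ satisfies
\[
(\tau\Pi'-3\Pi)'=\tau\Pi''-2\Pi'<0\qquad\text{for }0<\tau\le1 .
\]
\end{lemma}

\begin{proof}
We have $\Pi'(0)=0$ and
\[
\tfrac12\Pi''(0)=\int R^2|z'|^2ds-\int\Big(\frac{\mu-2}{2\mu}z_1^2+\frac{\mu+1}{2\mu}z_3^2\Big)d\nu
+k\Big(z_1^2+\frac{z_3^2}2\Big)(1).
\]
The positive function $R'$ satisfies $(R^2R'')'ds=-\frac{\mu+1}{2\mu}R'd\nu$ and
$R''(1)/R'(1)=-ky/2$. So, for a bounded scalar function $f$,
\[
\int R^2f'^2ds-\frac{\mu+1}{2\mu}\int f^2d\nu
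=\int(RR')^2\big((f/R')'\big)^2ds-\frac{ky}2f(1)^2 .
\]
Since $y\le1$, it follows that $\Pi''(0)\ge0$.

On bounded sets of real $z$ we have $F(e_1+z/\mu)\to e^{z_1}\cosh z_3$ in $C^4$. The fourth
derivative of the limit in a direction $v$ is at least $c|v|^4$. With $I=\int|z|^4d\nu>0$ we get
\[
\Pi''''(\tau)\le-cI+C\mu^{-2}|z(1)|^4,\qquad0\le\tau\le1,
\]
where $c$ and $C$ depend only on $L$. The function $b=\tau\Pi''-2\Pi'$ satisfies $b(0)=0$,
$b'(0)=-\Pi''(0)\le0$ and $b''=\tau\Pi''''$.

If $I\ge|z(1)|^4/\mu$, then $\Pi''''<0$ and so $b<0$. Otherwise $z(1)\ne0$ and
$\int|z|^2d\nu\le\sqrt{2/\mu}\,|z(1)|^2$. Then $\Pi''(0)\ge|z(1)|^2/2$, and
$b(\tau)\le\tau|z(1)|^2(-\frac12+CL^2\mu^{-2})<0$.
\end{proof}

\subsection{Choice of the Hamiltonian}

Near $e_1$ we write $\zeta=(\xi_1\cos\varphi,\xi_1\sin\varphi,\xi_3,q)$, and call
$\xi=(\xi_1,0,\xi_3,0)$ the \emph{real part} of $\zeta$. It depends only on $r$ and $n$, and
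$F(\xi)=F(\zeta)$. We also set $p=\mu(q,\varphi)$.

\begin{lemma}\label{field}
There is an absolute constant $C_0$ with the following property. For every $T\ge5$ there is a
constant $C_T$ such that, if $L$ is large in terms of $T$ and $\mu$ is large in terms of $T$ and
$L$, then there is $G\in C_c^\infty(\{\zeta_1>0\})$ for which the field
$\Xi(\zeta)=\frac T\mu\zeta+X_G(\zeta)$ satisfies:
\begin{enumerate}
\item[i)] $\Xi(e_1)=0$, $|D\Xi|\le C_0$, and $v\cdot D\Xi\,v\le1.45|v|^2$ on $\R^4$;
\item[ii)] $\Xi\cdot\nabla F\ge\frac T2F-C_T$, and $|\Xi\cdot\nabla F|\le C(T,L)(1+F)$;
\item[iii)] on $\{|z|\le L/2\}$ the flow of $\Xi$ is $\dot\xi=\xi-e_1$, $\dot p=-p+\Gamma(\xi)p$,
where the matrix $\Gamma$ is smooth, does not depend on $\mu$, and vanishes at $e_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define coordinates $w=(a_1,a_2,b_1,b_2)$ near $e_1$ by
\[
a_{1,2}=\mu(\xi_1-1\pm\xi_3),\qquad
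q\,d(-1/r)+\varphi\,dn=\frac{b_1\,da_1+b_2\,da_2}{2\mu^2}.
\]
Then $b={\sf B}(\xi)p$, with an invertible matrix ${\sf B}$ independent of $\mu$. The field of a
Hamiltonian $\mathsf h(w)/(2\mu^2)$ is $\dot a_i=\partial_{b_i}\mathsf h$,
$\dot b_i=-\partial_{a_i}\mathsf h$. As $\mu\to\infty$ we have, in $C^\infty$ on bounded sets of $z$,
\begin{equation}\label{limits}
a_{1,2}\to z_1\pm z_3,\quad b_{1,2}\to z_4\pm z_2,\quad
\frac{2\mu q}r-(b_1+b_2)\to0,\quad F-\frac{e^{a_1}+e^{a_2}}2\to0 .
\end{equation}
In particular the limit of $z\mapsto w$ is $\sqrt2$ times an orthogonal map.

Choose an odd $g\in C_c^\infty(\R)$ such that
\[
g(t)=t\ \text{ on }[0,2L],\quad0\le g\le6L\ \text{ on }[0,\infty),\quad
-\frac1{6L}\le g'\le1,\quad|g''|\le\frac1{6L}.
\]
To obtain it, let $g'$ decrease from $1$ to $0$ over a length $7L$, and then let $g$ return
slowly to $0$. Fix a smooth $\chi:\R^4\to[0,1]$, equal to $1$ for $|w|\le1$ and to $0$ for
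$|w|\ge2$. With $L'$ large in terms of $L$, we set
\[
G=\frac1{2\mu^2}\chi(w/L')\sum_ig(a_i)g(b_i)-\frac T\mu\chi(w/L)\frac qr .
\]
Off the support of $G$ we have $\Xi=\frac T\mu\zeta$ and $\Xi\cdot\nabla F=TF$, so i) and ii) hold
there. For $|w|\le L$ the flow is exactly $\dot a=a$, $\dot b=-b$. This gives iii) and
$\Xi(e_1)=0$. By \eqref{limits}, it remains to check i) and ii), with some room to spare, for the limit
Hamiltonian
\[
\mathsf h=\chi(w/L')\sum_ig(a_i)g(b_i)+T(1-\chi(w/L))(b_1+b_2).
\]

The Jacobian of $(g(a)g'(b),-g'(a)g(b))$ has entries of modulus at most $1$ and trace zero. So the
eigenvalues of its symmetric part are at most $\sqrt2<1.45$. The other contributions to the
Jacobian are $O(T/L)$ and $O(L/L')$. This proves i).

The gradient of the second term of $\mathsf h$ is bounded by $C'T$, with $C'$ absolute. The
derivative of $\chi(w/L')$ contributes at most $1$ to $\dot a_i$. Suppose that $a_i\ge(C'+1)T$. If
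$|w|\le2L$, then $\dot a_i\ge a_i-C'T\ge T$. If $|w|\ge2L$, then $\dot a_i\ge T-2$, because
$g(a_i)g'(b_i)\ge-1$. If instead $a_i\le(C'+1)T$, then
$|\dot a_i|e^{a_i}\le(|a_i|+C'T+1)e^{a_i}$ is bounded in terms of $T$ only. In all cases
$\dot a_ie^{a_i}\ge(T-2)e^{a_i}-C(T)$, and ii) follows.
\end{proof}

\subsection{Proof of Proposition \ref{large}}

Take $\cA=\frac\mu{4T}\int_0^MG(\zeta)\,dm$, which is bounded. By \eqref{virial} and Proposition
\ref{identity}, the left-hand side of \eqref{lyap} equals $\frac\mu{8T}de(Z)[\rho_0\Xi(\zeta)]$. This is
a fixed positive multiple of the derivative of $\cE$ along $\Xi$, namely of
\[
\cD(\zeta)=2\int R^2z'\cdot D\Xi(\zeta)z'\,ds+\int\Xi\cdot\nabla W\,d\nu
+k\mu^2(\Xi\cdot\nabla W_\partial)(\zeta(1)).
\]
(On the axis $r=0$ the field is radial, and derivatives along it are well defined.) We shall prove that
\begin{equation}\label{goal}
\cE(\zeta)<\cE_*,\ \ \cN(\zeta)>\cN_*\quad\Longrightarrow\quad
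\cD(\zeta)\le\max\{-1,\ 3(\cE(\zeta)-\cE_*)\}.
\end{equation}
The constants are fixed in the order $T$, $A$, $L$, $\mu$, where $A$ is introduced in the first step.

\medskip\noindent
{\em 1. Profiles of large norm.}
In this step $C$ and $C_1$ are absolute constants. By \eqref{point} and $W\ge-|z|-F$, we have
$\cE\ge\frac13\|z\|^2-2\|z\|-\cN$. So $\cE<\cE_*$ and Lemma \ref{near} imply
\begin{equation}\label{zN}
\|z\|^2\le C(1+\cN).
\end{equation}
By Lemma \ref{field} i), $\mu|\Xi|\le C_0|z|$. Together with ii) and \eqref{point}, this gives
\[
\cD\le C(1+\|z\|^2)-\tfrac T2\cN+2C_T\le C_1(1+\cN)-\tfrac T2\cN+2C_T .
\]
We fix $T=\max\{5,4C_1\}$. By \eqref{zN} there is $A$, independent of $L$, such that $\cD\le-1$
whenever $\|z\|\ge A$. We now fix $L$ as in Lemma \ref{field}, with $L\ge4A+2$ and
$L\ge2\sup|z_*|$. In the next steps $\|z\|\le A$, and constants may depend on $T$, $A$ and $L$.

\medskip\noindent
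{\em 2. Removal of the tail.}
A bound on $\|z\|$ does not control $z$ near $s=0$. Define
\[
D(s)=\int_0^sR^2|z'|^2,\qquad s_0=\max\{s\in[0,\tfrac12]:\ D(s)\ge s^4\},\qquad D_0=D(s_0).
\]
On $(s_0,\frac12]$ we have $D(s)<s^4$. Summing over dyadic intervals, we obtain
\begin{equation}\label{dyadic}
|z|\le2A+1\ \text{ on }(s_0,1],\qquad\int_{s_0}^1R^2|z'|^2\,\frac{ds}s\le C .
\end{equation}
Let $\hat\zeta$ be equal to $\zeta$ on $[s_0,1]$ and constant on $(0,s_0]$. It takes values in
the region of Lemma \ref{field} iii).

Both $\zeta$ and $\hat\zeta$ lie within $A/(\mu\sqrt s)$ of $e_1$. Since
$F\le(1+2|\zeta-e_1|)^\mu$, for $s\le\frac12$ and large $\mu$ both satisfy
\[
s^\mu F\le s^{\mu/2}(\sqrt s+2A/\mu)^\mu\le s^{\mu/2},\qquad
|W|+|\Xi\cdot\nabla W|\le C(F+s^{-1}).
\]
Hence, for both,
\[
\int_0^{s_0}(F+|W|+|\Xi\cdot\nabla W|)\,d\nu\le C\mu s_0^{\mu/2}\le\mu^{-2}s_0^4\le\mu^{-2}D_0 .
\]
Using Lemma \ref{field} i), we conclude that
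\begin{equation}\label{tail}
\begin{gathered}
\cE(\zeta)\ge\cE(\hat\zeta)+(1-2\mu^{-2})D_0,\qquad
\cN(\hat\zeta)\ge\cN(\zeta)-\mu^{-2}D_0,\\
\cD(\zeta)\le\cD(\hat\zeta)+(2.9+2\mu^{-2})D_0 .
\end{gathered}
\end{equation}

\medskip\noindent
{\em 3. Removal of the momenta.}
Let $\xi$ be the real part of $\hat\zeta$, and $p=\mu(q,\varphi)$ its momenta. Then
$\cN(\xi)=\cN(\hat\zeta)$, and
\[
\cE(\hat\zeta)-\cE(\xi)=\int R^2(p_1'^2+\xi_1^2p_2'^2)\,ds+\int\frac{p_1^2}{2\mu}\,d\nu
+k\Big(p_1^2+\mu^2\xi_1\big(1-\cos\tfrac{p_2}\mu\big)\Big)(1)\ \ge\ 0 .
\]
The difference $\cD(\hat\zeta)-\cD(\xi)$ is the derivative of this expression along the flow in
Lemma \ref{field} iii). There $|\xi-e_1|+|\Gamma(\xi)|\le C/\mu$ and $|(\Gamma(\xi))'|\le C|z'|/\mu$.
So, for large $\mu$,
\[
\cD(\hat\zeta)-\cD(\xi)\le-\tfrac12\|p\|^2+\frac C\mu\int_{s_0}^1R^2|p||p'||z'|\,ds .
\]
By \eqref{point} applied to $p$, and by \eqref{dyadic}, the last integral is at most $C\|p\|^2$.
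Thus \eqref{tail} remains true with $\xi$ in place of $\hat\zeta$.

\medskip\noindent
{\em 4. Real profiles.}
We claim that $\cN(\xi)\ge\cN_*$. Otherwise $0<\cN_*-\cN(\xi)\le\mu^{-2}D_0$. Then \eqref{barrier2}
and \eqref{tail} give $\cE(\zeta)\ge\cE_*+(1-2\mu^{-2}-\mu^{-1})D_0\ge\cE_*$, a contradiction.

Let $\Pi(\tau)=\cE(e_1+\tau(\xi-e_1))$. By Lemma \ref{field} iii), $\cD(\xi)=\Pi'(1)$. Since
$\cN(e_1)\le\cN_*\le\cN(\xi)$, the segment from $e_1$ to $\xi$ contains a profile with $\cN=\cN_*$. By
\eqref{barrier2}, $\max_{[0,1]}\Pi\ge\cE_*>\Pi(1)$. At a maximum point $\tau_*$ we therefore have
$\tau_*\Pi'(\tau_*)=0$. Lemma \ref{ray} gives
\[
\Pi'(1)-3\Pi(1)\le-3\Pi(\tau_*)\le-3\cE_* .
\]
Together with \eqref{tail}, this yields
\[
\cD(\zeta)\le3(\cE(\zeta)-\cE_*)-(0.1-8\mu^{-2})D_0 .
\]
So \eqref{goal} holds. By Lemma \ref{criterion}, all data in $\cK^+\cap\Sigma$ blow up.

\medskip\noindent
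{\em 5. Data close to the ground state.}
Let $\alpha>0$, and consider the ray $e_1+\tau z_*/\mu$. Along the standing wave the left-hand side of
\eqref{lyap} vanishes, so $\Pi'(1)=\cD(\zeta_*)=0$. By Lemma \ref{ray}, $\Pi''(1)<0$. Moreover, $\cN$ is
convex along the ray, because the Hessian of $e^{z_1}\cosh z_3$ is positive definite, and
$\cN(e_1)<\cN_*$. Hence, for $\tau>1$ close to $1$, formula \eqref{inverse} gives elements of
$\cK^+\cap\Sigma$. As $\tau\to1$ they converge pointwise to $\phi$, and their $Q$-norms converge to that
of $\phi$. So they converge in $Q$, and $\phi$ is strongly unstable.

Finally, $\phi_\om\to\phi_{\om^*}$ in $Q$ as $\om\downarrow\om^*$. Thus $\phi_{\om^*}$ is a limit of
blow-up data as well. \qed

\section{Powers close to the critical one}

\begin{prop}\label{critical}
If $\ve=\mu-2>0$ is sufficiently small, $\om>\om^*$ and $d''(\om)\le0$, then $\phi_\om$ is a blow-up
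threshold.
\end{prop}

\begin{proof}
Consider a sequence of such ground states with $\ve\to0$. We prove the conclusion for all but finitely
many of them, and omit the index. We normalize $\om=1$. By Proposition \ref{scaling} we may assume that
$h''(1)>0$. All constants are independent of the index.

\medskip\noindent
{\em 1. The limit state.}
For $\mu=2$, formulas \eqref{param} and \eqref{mass} give
\[
M(\phi)=\frac{\sqrt3}2\arccos\frac1{1+2\cosh\theta},
\]
whose derivative in $\theta^2$ is positive on $[0,\infty)$. The mass is smooth in $(\theta^2,\mu)$, so
$d''\le0$ forces $\theta\to\infty$. Hence $\gamma\to\infty$ and $\phi\to\phi_\infty=(\mathsf q,0)$ in $Q$,
where $\mathsf q=3^{1/4}{\rm sech}^{1/2}(2x)$.

The restriction $\cL$ of $S_1''(\phi)$ to real functions converges, as an operator from $Q$ to $Q^*$, to
$(-\partial_x^2+1-5\mathsf q^4)\oplus(-\partial_x^2+1)$ with Neumann conditions. The limit is invertible,
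since on the whole line the kernel of the first operator is spanned by the odd function $\mathsf q'$. So
$\cL^{-1}$ is uniformly bounded.

Let $\delta(w)$ be the distance in $Q$ from $w$ to the phase orbits of $\phi$ and $\tilde\phi$. We claim that
\begin{equation}\label{coercive}
M(w)=M(\phi),\ \ N(w)=N(\phi)\quad\Longrightarrow\quad E(w)-E(\phi)\ge c\,\delta(w)^2 .
\end{equation}
This is clear for large $\delta$. If $E(w)-E(\phi)\to0$, then $w$ is a minimizing sequence for the $Q$-norm
at fixed $L^6$-norm. The minimizers of this problem are $\phi_\infty$ and $\tilde\phi_\infty$, up to a phase
\cite[Lemma 4.4]{AN}. Minimizing sequences are precompact: the Brezis--Lieb lemma \cite{BL} excludes
splitting, and escape to infinity is excluded because the soliton on the whole line has twice the action of
$\phi_\infty$. So $\delta(w)\to0$, and it remains to consider small $\delta$. By minimality, the limit Hessian
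is nonnegative on the kernel of $N'(\phi_\infty)$. It maps $\phi_\infty$ to a multiple of $N'(\phi_\infty)$ and
its kernel is $\R i\phi_\infty$, so on that subspace it degenerates only along $i\phi_\infty$. Taylor's formula
then gives \eqref{coercive}.

\medskip\noindent
{\em 2. The correction.}
Write $P=2E+U$, where $U=\frac12(B-\ve N)$, and let $U_0=U'(\phi)\in Q^*$. Differentiating the equation
in $\om$ and along dilations, we find
\[
\dot\phi:=\partial_\om\phi=-\cL^{-1}\phi,\qquad\cL\Lambda\phi=U_0-2\phi,\qquad
d''=\langle\dot\phi,\phi\rangle .
\]
Since $\langle\Lambda\phi,\phi\rangle=0$, it follows that
\[
h''(1)=\langle U_0,\Lambda\phi\rangle=4d''+\langle U_0,\cL^{-1}U_0\rangle .
\]
The last term is $O((\gamma^{-1}+\ve)^2)$. On the other hand $h''(1)\ge c\gamma^{-1}-C\ve$ by \eqref{hh}. As
$d''\le0<h''(1)$, we deduce that $\gamma^{-1}=O(\ve)$ and $d''=O(\ve^2)$. Define
\[
\kappa=-2d''/M(\phi)\ge0,\qquad\eta=2\dot\phi+\kappa\phi-\Lambda\phi=\kappa\phi-\cL^{-1}U_0 .
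\]
Then $\|\eta\|_Q=O(\ve)$ and
\begin{equation}\label{eta}
\langle\eta,\phi\rangle=0,\qquad U_0+\cL\eta=-\mu\kappa N'(\phi),\qquad
\langle U_0,\Lambda\phi+\eta\rangle=-\mu^2\kappa N(\phi)\le0 .
\end{equation}
For $x>0$ we have $-\eta''+\eta=O(\ve e^{-4x})$, and so $|\eta|+|\eta'|+|\eta''|\le C\ve e^{-x}$.

Let $f$ be the real combination of $\phi$ and $\tilde\phi$ with $(f,\phi)=1$ and $(f,\tilde\phi)=0$. Its
coefficients are bounded. Put
\[
\cA(u)=\cA_0(u)+\cA_0(\tilde u),\qquad
\cA_0(u)=-|(f,u)|^2\,{\rm Im}\big(\overline{(f,u)}\,(\eta,u)\big),
\]
and let $Y=i\nabla\cA$, where $\nabla$ is the gradient in $L^2$. Then $Y(\phi)=\eta$, and
$\langle u,Y(u)\rangle=0$ by phase invariance. The field $Y(u)$ is a combination of $\eta,\tilde\eta$ and
$\ve f,\ve\tilde f$. Its coefficients are uniformly bounded and Lipschitz on bounded sets of $L^2$. Along a
solution,
\[
\frac d{dt}\Big(\frac{\cV'}8+\cA\Big)=2(E(u)-E(\phi))+\Theta(u),\qquad
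\Theta(u)=U(u)-U(\phi)+\langle E'(u),Y(u)\rangle .
\]
We show that $\Theta\le0$ on $\cK^+$. Write $u=w^\lambda$, with $N(w)=N(\phi)$ and $\lambda=1+\ell>1$.

\medskip\noindent
{\em 3. Large $\lambda$.}
From $E(u)<E(\phi)$ we get $K(u)\le C\lambda^\mu$, and therefore
$U(u)\le C\ve\lambda^{\mu/2}-c\ve\lambda^\mu$. By H\"older's inequality,
$\int|u|^{2\mu+1}\le C\lambda^{\mu-1/2}$. Hence $|\langle E'(u),Y(u)\rangle|\le C\ve\lambda^{\mu-1/2}$. Since
$U(\phi)=O(\ve)$, there is $\lambda_0$, independent of $\ve$, such that $\Theta\le0$ for $\lambda\ge\lambda_0$.

\medskip\noindent
{\em 4. Bounded $\lambda$.}
Let $\lambda\le\lambda_0$. By symmetry we may suppose that $v=w-\phi$ has $Q$-norm $\delta=\delta(w)$. We have
\[
0>E(u)-E(\phi)=\lambda^2(E(w)-E(\phi))+\tfrac12\lambda\ell\,(B(w)-B(\phi))+h(\lambda),
\]
and $h(\lambda)\ge-C\ve\ell^3$ by \eqref{hh}. So \eqref{coercive} gives
$c\delta^2\le C\ve\ell(\delta+\delta^2)+C\ve\ell^3$, whence
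\begin{equation}\label{delta}
\delta\le C\sqrt\ve\,\ell .
\end{equation}
In the rest of this step the inequality $E(u)<E(\phi)$ is used only through \eqref{delta}.

Since $\langle N'(\phi),v\rangle=O(\delta^2)$ and $\lambda^\mu\ge1+\mu\ell+\ell^2$, we have
\[
U(u)-U(\phi)\le\ell\langle U_0,\Lambda\phi\rangle+\langle U_0,v\rangle-\tfrac12\ve N(\phi)\ell^2+C\ve\ell\delta .
\]
The function $\hat Y=Y(u)^{1/\lambda}$ satisfies $\langle w,\hat Y\rangle=0$ and
$\|\hat Y-\eta\|_Q\le C\ve\ell$. By scaling,
\begin{align*}
\langle E'(u),Y(u)\rangle&=\lambda^2\langle S_1'(w),\hat Y\rangle
+\tfrac12\big\langle(\lambda^2-\lambda)B'(w)+(\lambda^2-\lambda^\mu)N'(w),\hat Y\big\rangle\\
&=\langle\cL\eta,v\rangle+\ell\langle U_0,\eta\rangle+O(\ve\ell\delta+\ve^2\ell^2).
\end{align*}
We add the last two formulas. By \eqref{eta}, the terms linear in $\ell$ have a nonpositive sum, and the terms
linear in $v$ add up to $O(\ve^2\delta^2)$. So, by \eqref{delta},
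\begin{equation}\label{Theta}
\Theta(u)\le-\tfrac12\ve N(\phi)\ell^2+C\ve^{3/2}\ell^2\le-c\ve\ell^2 .
\end{equation}
By Lemma \ref{criterion}, all data in $\cK^+\cap\Sigma$ blow up.

\medskip\noindent
{\em 5. Data close to the ground state.}
Let $u_\tau$ solve $\partial_\tau u=\Lambda u+Y(u)$ with $u_0=\phi$. Writing $u_\tau=(v_\tau)^{e^\tau}$, this becomes
the ordinary differential equation $\partial_\tau v=Y(v^{e^\tau})^{e^{-\tau}}$. For small $\tau$, the function
$v_\tau-\phi$ and its first two derivatives in $x$ are $O(\ve\tau e^{-x/2})$. The mass is constant. For small
$\tau>0$ we get $\ell=\tau+O(\ve\tau+\tau^2)>0$ and $\delta=O(\ve\tau)$. So \eqref{delta} and \eqref{Theta} hold, and
\[
\partial_\tau E(u_\tau)=2(E(u_\tau)-E(\phi))+\Theta(u_\tau)<2(E(u_\tau)-E(\phi)).
\]
Hence $u_\tau\in\cK^+\cap\Sigma$, and $u_\tau\to\phi$ in $Q$ as $\tau\downarrow0$.
\end{proof}

\section{Stability and strong instability of the ground states}

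\begin{theorem}\label{main}
There exist $2<\mu_-<\mu_+<\infty$ such that the following holds for every $\gamma>0$.
\begin{enumerate}
\item Let $\mu>\mu_+$. The ground states of \eqref{nls} are orbitally stable for $\om_0<\om<\om^*$, and strongly
unstable for every $\om\ge\om^*$.
\item Let $2<\mu<\mu_-$, $\om>\om_0$ and $\om\ne\om^*$. The ground states are orbitally stable if $d''(\om)>0$, and
strongly unstable if $d''(\om)\le0$.
\item In all the strongly unstable cases above, let $\psi_0$ be a datum in the energy space with $x\psi_0\in L^2$,
$M(\psi_0)=M(\phi_\om)$ and $E(\psi_0)<E(\phi_\om)$. Then the solution blows up in finite time if
$\|\psi_0\|_{2\mu+2}>\|\phi_\om\|_{2\mu+2}$. Otherwise it is global and bounded in the energy space.
\end{enumerate}
\end{theorem}

\begin{proof}
The stability statements are due to Adami and Noja. For $\om\ne\om^*$ the Hessian of the action at a ground state
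has one negative eigenvalue, and its kernel is generated by the phase \cite[Propositions 6.1, 6.3, 6.4]{AN}. So
$d''>0$ implies orbital stability by \cite{GSS}. Moreover $d''>0$ on $(\om_0,\om^*)$
\cite[Proposition 6.5]{AN}. The remaining statements follow from Propositions \ref{large} and \ref{critical} and from
Section 2.3.
\end{proof}

\begin{rem}{\em
The transition in point 1 is out of reach of the scaling condition. With $\gamma=2$ and $\alpha=\mu\theta$ fixed,
$B(\phi)\to2$ and $\mu(\mu-2)N(\phi)\to\alpha\coth\alpha$ as $\mu\to\infty$. So the condition holds only from
$\om=\om_0(1+(2+o(1))/\mu)$ on. The interval of frequencies that it misses is asymptotically as long as the whole
interval of stability $(\om_0,\om^*)$.}
\end{rem}

We do not know whether every unstable ground state is strongly unstable when $\mu_-\le\mu\le\mu_+$. Point 1 is false
for $\mu<\mu^\star$, since the ground states just above $\om^*$ are then stable \cite{AN}. It is natural to expect
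that it holds for all $\mu>\mu^\star$. We have not studied the odd stationary states with $\om>\om^*$, which are not
ground states.

\end{document}
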